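# Existence and boundaries of the spin microemulsion in weakly interacting Rashba Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin microemulsion of two-dimensional Rashba bosons, so far known from finite-size simulations, exists in the thermodynamic limit of the interacting quantum gas. The result holds at sufficiently weak short-range repulsion, for every spin-orbit strength and for both miscible and immiscible mixtures. The superfluid stiffness is exponentially small in the system size, the momentum distribution peaks on a ring, and the weak-coupling spin correlations take the Teubner–Strey form. We obtain the leading asymptotics of both boundaries of the microemulsion and of a Lifshitz line between them. The ratio of the two boundary temperatures tends to $(1+4\kappa^2)/(1+\kappa^2)$, where $\kappa$ is the dimensionless spin-orbit strength. The proof controls the sign problem through a field-dependent contour deformation and a convergent cluster expansion.

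*Introduction.*—A classical microemulsion is a disordered liquid with a preferred domain size. It is recognized by a scattering peak at nonzero wavevector and by damped oscillatory correlations, usually described by the Teubner–Strey function [1].

Bosons with Rashba spin-orbit coupling (SOC) have a preferred length of their own, set by their circle of dispersion minima. Using complex Langevin simulations, McGarrigle, Delaney, Balents, and Fredrickson found that the stripe phase melts into a normal fluid with winding spin domains and a ring-shaped momentum distribution [2]. They named it a spin microemulsion. A later conference report found it in miscible mixtures as well [3]. Other finite-temperature studies use effective theories, mean-field approximations, or classical-field simulations [4].

To our knowledge, no existing rigorous result covers this state. The correlation bounds of Seiringer and Ueltschi [5] use positive path weights and fugacity below one. Here the weights are complex and the chemical potential lies above the band bottom, where the ideal gas does not exist. Derivations of $\phi^4_2$ theory from the Bose gas [6,7] treat a gas without SOC in a fixed volume.

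In this Letter, we establish the microemulsion directly from the quantum Hamiltonian, with bounds uniform in the volume, and locate its boundaries at weak coupling. The Supplementary Material contains the proofs.

*Methods.*—We use the dimensionless variables of Ref. [2], without tildes. On a torus of side $L$,

$$H=\int\psi^\dagger(h-\nu)\psi+\frac g2\sum_{j=0}^3c_j\iint v(x-y):\!M_j(x)M_j(y)\!:,\qquad h=(-i\boldsymbol\sigma\cdot\nabla-\kappa)^2. \tag{1}$$

Here $M_j=\psi^\dagger\sigma_j\psi$ and $\sigma_0=1$. The chemical potential $\nu$ is measured from the band bottom, so Ref. [2] has $\nu=1+\kappa^2$. For miscibility parameter $\eta\ge0$, we set

$$(c_0,c_1,c_2,c_3)=\begin{cases}\left(1,\frac{\eta-1}2,\frac{\eta-1}2,0\right),&\eta\ge1,\\[2pt] \left(\frac{1+\eta}2,0,0,\frac{1-\eta}2\right),&\eta<1.\end{cases}$$

If $v$ is a delta function, the interaction density is exactly that of Ref. [2], namely $\frac g2:\!n_\uparrow^2+n_\downarrow^2+2\eta n_\uparrow n_\downarrow\!:$. With $c=\sum_jc_j$, both cases satisfy $c_0+c/2=1+\eta/2$.

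A contact interaction in two dimensions needs a cutoff. We take $v=w*w$ with $w(x)=a^{-2}w_1(x/a)$, where $w_1\ge0$ is smooth, radial, supported in the unit disc, and has integral one. We let $g\to0$ at fixed

$$\theta=\frac{gT\ln T}{2\pi},\qquad \Delta=\Big(1+\frac\eta2\Big)\theta-\nu, \tag{2}$$

with $a^2T$ bounded and $g/a^2\to0$. The range can thus be any fixed fraction of the thermal wavelength, or even asymptotically shorter. The limiting results do not depend on $a$ or $w_1$.

The quantity $\Delta$ is the Hartree–Fock gap. Its direct and exchange contributions both remain of order one as $g\to0$. A constant shift of the auxiliary field captures only the direct part, which may leave the band ungapped. We show that typical auxiliary fields generate the exchange part, and we deform the contour further in the rare regions where they fail to do so.

*Existence of the microemulsion.*—Let $n$ be the density, $N(\mathbf k)$ the momentum distribution, and $S(\mathbf k)$ the Fourier transform of $\langle:\!M_3(\mathbf r)M_3(0)\!:\rangle$. The stiffness is $\rho_{\rm SF}^{ij}=(2L^2)^{-1}\partial_{q_i}\partial_{q_j}\Omega|_{\mathbf q=0}$, where $\Omega$ is the grand potential under the twist $-i\nabla\to-i\nabla+\mathbf q$. Put $\mathcal G=(h+\Delta)^{-1}$.

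**Theorem.** Fix $\kappa>0$, $\eta\ge0$, $\theta>0$, and $\nu$. If $\Delta>0$, there are $g_0,\ell_0>0$ such that (i)–(iv) hold for $g<g_0$ and all sufficiently large $L$.

(i) The function $L^{-2}\ln Z$ is analytic and bounded, uniformly in $L$, in a complex disc about $\nu$. Moreover, $gn=\theta+O(1/\ln T)$.

(ii) The stiffness obeys $|\rho^{ij}_{\rm SF}|\le C_g\,e^{-L/\ell_0}$.

(iii) The locally smeared one-body, pair, and $M_3$ correlations decay at least as fast as $e^{-r/\ell_0}$.

(iv) In every infinite-volume limit, as $g\to0$,

$$\frac{N(\mathbf k)}T\to N_0(k)=\sum_\pm\frac1{(k\pm\kappa)^2+\Delta},\qquad \frac{S(\mathbf k)}{T^2}\to S_0(k), \tag{3}$$

uniformly in $\mathbf k$ and with all derivatives. Here $S_0$ is the Fourier transform of $\mathcal C(r)=\operatorname{tr}[\sigma_3\mathcal G(\mathbf r)\sigma_3\mathcal G(-\mathbf r)]$.

(v) If instead $\Delta<0$, then

$$\liminf_{g\to0}\,\liminf_{L\to\infty}\,gn\ge\theta+\frac{|\Delta|}{1+\eta}.$$

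The constants are locally uniform in the parameters. Statements (i)–(iii) hold at fixed nonzero coupling. In particular, they exclude a paired superfluid, which a broad momentum distribution alone would not rule out.

The limiting spin correlation has a closed form in Hankel functions. With $z=\kappa+i\sqrt\Delta$ and $a_j(r)=\operatorname{Re}[zH^{(1)}_j(zr)]$,

$$\mathcal C(r)=\frac{a_0^2-a_1^2}{8\Delta}=\frac{|z|\,e^{-2\sqrt\Delta\,r}}{4\pi\Delta\,r}\Big[\sin(2\kappa r+\arg z)+O(1/r)\Big]. \tag{4}$$

This is the Teubner–Strey function with a phase shift. Its sign alternates over the distance $\pi/2\kappa$, which is the domain width observed in Ref. [2].

*Phase boundaries.*—Write $E=\kappa^2+\Delta$. The function $N_0$ peaks on a ring exactly when $\Delta<3\kappa^2$. The ring radius and the contrast are

$$k_*^2=2\kappa\sqrt E-E,\qquad \frac{N_0(0)}{N_0(k_*)}=\frac{4\kappa(\sqrt E-\kappa)}E. \tag{5}$$

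The second quantity is the order parameter used numerically in Ref. [2] to follow the crossover. It runs from 0 to 1 across the window $0<\Delta<3\kappa^2$.

The spin structure factor supplies a further line. With $\chi=2\arctan(\kappa/\sqrt\Delta)$,

$$\nabla^2S_0(0)=\frac1{\pi E^2}\left[\frac{\chi-\sin\chi\cos\chi}{\sin^3\chi}-1\right]. \tag{6}$$

This changes sign once, at $\Delta_L\approx2.5\kappa^2$. Below this Lifshitz line, the spin scattering peaks at nonzero wavevector.

For $\nu=1+\kappa^2$, Eq. (2) gives

$$T\sim\frac{4\pi\,(1+\kappa^2+\Delta)}{(2+\eta)\,g\ln(1/g)}. \tag{7}$$

The values $\Delta=0$, $\Delta_L$, and $3\kappa^2$ give the lower boundary $T_m$, the Lifshitz temperature, and the upper boundary $T_\times$. Hence, for every miscibility,

$$\frac{T_\times}{T_m}\to\frac{1+4\kappa^2}{1+\kappa^2}. \tag{8}$$

By (i) and (iii), the ring disappears at $T_\times$ while the pressure stays analytic and the correlation length stays finite. The upper boundary is therefore a crossover. By (i) and (v), the limiting equation of state is singular at $T_m$, so the range $\Delta>0$ in the theorem is sharp to leading order.

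*Conclusions.*—The spin microemulsion is a non-superfluid equilibrium state of the infinite interacting gas. It requires neither immiscibility nor a minimum SOC strength, and its relative temperature width remains finite as $g\to0$.

The small parameter is $1/\ln(1/g)$, and we have not computed $g_0$. We therefore make no quantitative claim at the simulated value $g=0.05$. The theorem also leaves open the order below $T_m$ and whether melting at finite $g$ is of Kosterlitz–Thouless type.

---

# Supplementary Material

Throughout, $\beta=1/T$ and $\lambda=gT=2\pi\theta/\ln T\to0$. Constants $C$ do not depend on $g$ or $L$, and $o(1)$ refers to $g\to0$, uniformly in large $L$. We write $p_t(x)=e^{-x^2/4t}/4\pi t$, periodized on the torus. Our assumptions give

$$v\le Cp_{a^2},\qquad gv(0)\to0,\qquad a^{-1}\le T^{2/3}.$$

Sections I–V assume $\Delta>0$.

Tile the torus by square cells $u$ of side $b\in[b_0,2b_0]$. The length $b_0$ is fixed in Sec. III, before $g$ is chosen. Cells are adjacent if they share a side or a corner, and $d(u,u')$ is the resulting distance. For a set $X$ of cells, $|X|$ is their number.

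## I. Auxiliary-Field Representation

Let $\xi_j(\tau,x)$ be independent real white noises, extended with period $\beta$ in $\tau$. Define the Hermitian potential

$$\Phi[\xi]=\sqrt g\sum_j\sqrt{c_j}\,\sigma_j\,w*\xi_j.$$

The Hubbard–Stratonovich formula (cf. Ref. [6]) reads

$$Z=\sum_N\mathbb E\operatorname{Tr}_{\rm sym}U(\beta,0)^{\otimes N},\qquad \partial_tU=-\big(h-\nu-\tfrac12gcv(0)-i\Phi\big)U. \tag{S1}$$

To make this precise, take $\xi$ to be the standard Gaussian vector in the space of step functions on a space-time mesh refining the cells, with the $L^2$ norm $|\xi|$. The mesh is removed first, at fixed $g$ and $L$. At fixed $N$, this is the product formula for a bounded interaction. The constant mode of $\xi_0$ supplies a factor $e^{-\beta gc_0N^2/2L^2}$, which dominates the sum over $N$.

All Gaussian integrals are thus finite-dimensional. We use continuum notation, and the estimates hold on every sufficiently fine mesh. Indeed, mesh derivatives are projections of functional derivatives, and the mesh covariances are nonnegative and converge after integration along each continuous path.

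Let $e_u$ be the unit vector in the $\xi_0$ channel that is constant on $[0,\beta)\times u$, and let $\zeta_u=\langle e_u,\xi\rangle$. We will integrate over

$$\tilde\xi=\xi+i\sum_u(\bar y+y_u)e_u,\qquad \bar y=b\theta\sqrt{c_0/\lambda},\qquad y_u=\frac{bD_u}{\sqrt{c_0\lambda}}, \tag{S2}$$

with $0\le D_u\le c\theta$. From now on $U$ denotes the shifted propagator:

$$\partial_tU=-(h+\Delta_0+D-i\Phi[\xi])U,\qquad D=\sum_uD_u\,w*1_u,$$

$$\Delta_0=c_0\theta-\nu-\tfrac12gcv(0)=\Delta-\tfrac12c\theta+o(1).$$

Note that $\Delta_0$ may be negative.

Let $U_Y$ have Dirichlet conditions outside the interior of a union of cells $Y$. Since $h=(-i\nabla-\kappa\boldsymbol\sigma)^2-\kappa^2$, the Feynman–Kac–Itô formula gives

$$U_Y(t,s;x,y)=e^{(\kappa^2-\Delta_0)(t-s)}\int W_{xy}(d\omega)\,1_{\omega\subset Y}\,e^{-\int D(\omega)}R(t,s). \tag{S3}$$

Here $W_{xy}$ is the Wiener measure of total mass $p_{t-s}(x-y)$. The unitary matrix $R$ is the path-ordered exponential of the SOC gauge field and $i\Phi$. We write $R_0$ for its value at $\xi=0$. From (S3) and $h\ge0$,

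$$\|U_Y(t,s;x,y)\|\le e^{C(t-s)}p_{t-s}(x-y),\qquad \|U_Y(t,s)\|\le e^{-(\Delta_0+\inf_YD)(t-s)}. \tag{S4}$$

The constant is independent of $b$.

## II. The Exchange Gap

Let $\mathcal S_Y(t)=e^{-t(h_Y+\Delta)}$, where $h_Y\ge0$ is the Dirichlet operator.

**Lemma 1.** Let $D=0$. For $Y$ within a fixed bounded region and $t-s$ in a compact subset of $(0,\infty)$,

$$\mathbb E\|U_Y(t,s)-\mathcal S_Y(t-s)\|_{\rm HS}^2\to0$$

uniformly.

*Proof.* For a planar Brownian path, define

$$K(r,r')=g\,\delta_\beta(r-r')\,v(\omega_r-\omega_{r'}),\qquad I(t,s)=\tfrac12\iint_{[s,t]^2}K,$$

where $\delta_\beta$ is the periodic delta function. Explicitly,

$$I(t,0)=\tfrac12gv(0)t+g\sum_{r\in\beta\mathbb N,\ 0<r<t}\ \int_0^{t-r}v(\omega_{s+r}-\omega_s)\,ds. \tag{S5}$$

*Step 1: $I(t,0)\to\theta t/2$ in mean square over paths.* This is a version of Varadhan's self-intersection estimate [8]. The mean of $v(\omega_r-\omega_0)$ is $[1+O(a^2/r)]/4\pi r$. The mean of $I$ is therefore $\lambda t\ln T/4\pi+o(1)=\theta t/2+o(1)$.

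Increments over disjoint intervals are independent. For intervals of lengths $r\le r'$ with overlap $r''\le r$, the mean product of the two factors $v$ is at most

$$\frac C{(r+a^2)(r'+a^2)-r''^2}\le\frac C{r(r'-r+a^2)}.$$

The relative positions that give an overlap have measure at most $2r'$. Thus

$$\operatorname{Var}I\le Cg^2\sum_{r\le r'}\Big(\frac1r+\frac1{r'-r+a^2}\Big)\le C\Big(\lambda^2\ln T+\frac{\lambda g}{a^2}\Big)\to0.$$

*Step 2: the mean of $U_Y$.* Fix the path. By unitarity and $K\ge0$, the Laplacian of $R$ in $\xi$ has norm at most $2cI$. Gaussian interpolation applied to $\|R-R_0\|_{\rm HS}^2=4-2\operatorname{Re}\operatorname{tr}R_0^\dagger R$ then gives

$$\mathbb E\|R(t,s)-R_0(t,s)\|^2\le CI(t,s). \tag{S6}$$

Gaussian integration by parts gives

$$\partial_t\big[R_0(t,s)^{-1}\mathbb ER(t,s)\big]=-R_0(t,s)^{-1}\sum_jc_j\int_s^tK(t,r)\,\mathbb E[\sigma_jR(t,r)\sigma_jR(r,s)]\,dr.$$

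Since $\|\sigma_jR\sigma_j-R\|\le2\|R-1\|$, integration yields

$$\|\mathbb ER(t,s)-e^{-cI(t,s)}R_0(t,s)\|\le2c\iint_{s<r'<r<t}K(r,r')\,\mathbb E\|R(r,r')-1\|. \tag{S7}$$

Pairs with $r-r'>\epsilon$ contribute $O(\lambda\ln(1/\epsilon))$ to the path average of the right side. The other pairs contribute at most $2cI(t,s)$ times the supremum of $\mathbb E\|R(r,r')-1\|$ over those pairs.

That supremum is at most 2. By (S6), it is also bounded by the modulus of continuity of $R_0$ at scale $\epsilon$, plus $C\max I^{1/2}$ over finitely many windows of length $2\epsilon$. Step 1 shows that the path average of (S7) vanishes when $g\to0$ and then $\epsilon\to0$.

Because $\Delta_0+c\theta/2\to\Delta$, the kernel of $\mathbb EU_Y-\mathcal S_Y$ tends to zero in $L^1(Y\times Y)$. It is bounded by (S4), so it also tends to zero in $L^2$.

*Step 3: fluctuations.* Duhamel's formula gives

$$\frac{\delta U_Y(t,s)}{\delta\xi_j(\tau,x')}=i\sqrt{gc_j}\sum_{r\equiv\tau\ ({\rm mod}\ \beta)}U_Y(t,r)\,\sigma_jw(\cdot-x')\,U_Y(r,s).$$

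By (S4), the kernel of each summand has $L^2(dx')$ norm at most $C(\hat r+a^2)^{-1/2}$, where $\hat r=\min(t-r,r-s)$. The sum of these norms is at most $C(T+1/a)\le CT$. The Gaussian Poincaré inequality bounds the variance of each kernel entry by $Cg\beta T^2=C\lambda$. ∎

## III. Choosing the Contour

Contour deformation is a familiar tool for numerical sign problems [9]. We use it to obtain a decay bound for every field configuration.

Let $U^X$ be the part of the torus propagator coming from paths that meet exactly the closed cells in $X$. It vanishes unless $X$ is connected. Inclusion–exclusion gives

$$U^X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}U_Y. \tag{S8}$$

**Lemma 2.** Given $m>0$, take $b_0$ sufficiently large and $g$ sufficiently small. There are $\Lambda=\Lambda(g)\to\infty$ and functions $D_u(\xi)\in[0,c\theta]$ with these properties.

(a) $D_u$ depends only on cells within distance 4 of $u$. Its Lipschitz constant is at most $C\sqrt\lambda/\Lambda$, and $\mathbb P(D_u>0)\le25e^{-\Lambda^2/2\lambda}$.

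(b) For every $\xi$, with $\delta=\min(\Delta/8,1)$,

$$\|U^X(t,s;x,y)\|\le Ce^{-m|X|}\,\Gamma_{t-s}(x-y),\qquad \Gamma_t=e^{-\delta t}+1_{t\le1}\,p_{2t}. \tag{S9}$$

With the same $D_u$, this bound persists for a complex twist and a complex change of $\nu$ of sufficiently small fixed size.

*Proof. Step 1: definition.* Put $t_1=\beta\lceil T\rceil\in[1,2]$, and let $B_u$ be the $3\times3$ block centered at $u$. For $Y\subset B_u$, let $\mathcal E(t,s)=U_Y(t,s)-\mathcal S_Y(t-s)$, evaluated at $D=0$. Define

$$\epsilon_Y=\|\mathcal E(t_1,0)\|+\|\mathcal E(t_1,\cdot)\|_{L^3}+\|\mathcal E(\cdot,0)\|_{L^3}+\|\mathcal E(\cdot,\cdot)\|_{L^3},$$

using operator norms and ordered times in $[0,t_1]$. Lemma 1 and (S4) give $\mathbb E\sum_{Y\subset B_u}\epsilon_Y\le\epsilon_g$ for some positive $\epsilon_g\to0$. The closed set

$$\mathcal A_u=\Big\{\xi:\sum_{Y\subset B_u}\epsilon_Y\le2\epsilon_g\Big\}$$

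therefore has probability at least $1/2$. It involves only cells within distance 2 of $u$.

Set $\Lambda=\epsilon_g^{-1/3}$ and

$$D_u=c\theta\max_{d(u,u')\le2}\min\left\{1,\left(\frac{\sqrt\lambda}\Lambda\operatorname{dist}(\xi,\mathcal A_{u'})-1\right)_+\right\}.$$

Gaussian isoperimetry [10] states that $\mathbb P(\operatorname{dist}(\xi,\mathcal A)>r)\le e^{-r^2/2}$ whenever $\mathbb P(\mathcal A)\ge1/2$. This proves (a).

*Step 2: decay in one block.* We claim that, for every $\xi$ and $Y\subset B_u$,

$$\|U_Y(t_1,0)\|\le e^{-\Delta}+o(1). \tag{S10}$$

If $\operatorname{dist}(\xi,\mathcal A_u)>2\Lambda/\sqrt\lambda$, then $D=c\theta$ throughout $B_u$, and (S4) suffices.

Otherwise, write $\xi=\xi^\circ+\xi'$ with $\xi^\circ\in\mathcal A_u$ and $|\xi'|\le2\Lambda/\sqrt\lambda$. Let $U^\circ$ be the propagator at $\xi^\circ$ with $D=0$, and put $Q=i\Phi[\xi']-D$. Adding $Q$ to the generators of $U^\circ$ and $\mathcal S_Y$ gives $U_Y$ and a propagator $\mathcal S^Q$ with $\|\mathcal S^Q(t_1,0)\|\le e^{-\Delta}$. Duhamel's formula, with products denoting time convolution, gives

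$$U_Y-\mathcal S^Q=(1+U_YQ)(U^\circ-\mathcal S_Y)(1+Q\mathcal S^Q). \tag{S11}$$

The function $f(t)=\sqrt g\,\|\xi'(t,\cdot)\|_2$ has period $\beta$ and mean square $\lambda|\xi'|^2\le4\Lambda^2$. The potential $\Phi[\xi'](t)$ has $L^2$ norm at most $Cf(t)$ and supremum at most $Cf(t)/a$. The heat-kernel bound then implies

$$\|Q(t)\mathcal S^Q(t,0)\|\le C+Cf(t)(t+a^2)^{-1/2}.$$

The right side has $L^{3/2}(0,t_1)$ norm at most $C\Lambda$, since $\beta\sum_{0\le\ell\le2T}(\ell\beta+a^2)^{-3/4}\le C$. The same estimate holds for $U_Y(t_1,t)Q(t)$. Hölder's inequality bounds (S11) at times $(t_1,0)$ by $C\Lambda^2\epsilon_g\to0$, proving (S10).

*Step 3: decay in any region.* Choose functions $\vartheta_u$ supported within $b/2$ of $u$, with

$$\sum_u\vartheta_u^2=1,\qquad \sum_u|\vartheta_u(x)-\vartheta_u(y)|^2\le C|x-y|^2/b^2.$$

The operator $\vartheta_uU_Y-U_{Y\cap B_u}\vartheta_u$ inserts $\vartheta_u(x)-\vartheta_u(y)1_{\omega\subset B_u}$ into (S3). This factor has $\ell^2(u)$ norm at most $C\operatorname{diam}(\omega)/b$. Minkowski's inequality and the Schur test give, for arbitrary $Y$,

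$$\|U_Y(t_1,0)\|\le\max_u\|U_{Y\cap B_u}(t_1,0)\|+C/b,$$

with $C$ independent of $b$.

A twist inserts $e^{-i\mathbf q\cdot(\omega_t-\omega_s)}$, using the displacement lifted to the plane. A change $\delta\nu$ inserts $e^{(t-s)\delta\nu}$. They alter the last bound by $O(|\mathbf q|+|\delta\nu|)$ and replace $p_t$ by $Cp_{2t}$ in (S4).

For large $b_0$ and small $g$, $\mathbf q$, and $\delta\nu$, we conclude that $\|U_Y(t_1,0)\|\le e^{-\Delta/2}$. Periodicity and heat-kernel smoothing at both ends give

$$\|U_Y(t,s;x,y)\|\le Ce^{-2\delta(t-s)}\qquad(t-s\ge1). \tag{S12}$$

*Step 4: decay in $|X|$.* Write $t$ for the duration. Equations (S3), (S8), and (S12) prove (S9) if $|X|\le64$ or $t\ge(m+1)|X|/\delta$.

In the remaining case, one half of the path meets at least $|X|/2$ cells. It must make at least $|X|/64$ successive displacements of sup-norm size $b$, since each intervening stretch meets at most 16 cells. The time $\tau_b$ for one displacement has Laplace transform at most $4e^{-b\sqrt\alpha}$ at argument $\alpha$. Bounding the other half of the path by its heat kernel, the Wiener mass is at most

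$$C(1+1/t)\,e^{\alpha t}\big(4e^{-b\sqrt\alpha}\big)^{|X|/64}.$$

Take $\alpha=\max(1,1/t)$, and use Cauchy–Schwarz for the twist. The kernel is then bounded by $Ce^{Ct-b|X|/C}$, with $C$ independent of $b$. Since $t<(m+1)|X|/\delta$, a sufficiently large $b_0$ proves (S9). ∎

We can now deform (S1). At fixed $N$, the integrand is entire in $\xi$ and has Gaussian decay in every strip. Stokes' theorem permits the bounded deformation (S2), and mollification covers Lipschitz $D_u$.

By (S12), the generating function $\exp\sum_\ell \mathsf z^\ell\operatorname{Tr}U(\ell\beta,0)/\ell$ is bounded uniformly in $\xi$ for $|\mathsf z|\le e^{\delta\beta}$. Cauchy's estimate thus allows the sum over $N$ to pass inside the integral. We obtain the exact formula

$$Z=\mathbb E\Big[\det(1+iJ)\exp\Big(\sum_XF_X-i\sum_u(\bar y+y_u)\zeta_u+\tfrac12\sum_u(\bar y+y_u)^2\Big)\Big], \tag{S13}$$

where

$$J_{uu'}=\frac{\partial y_u}{\partial\zeta_{u'}},\qquad F_X=\sum_{\ell\ge1}\frac1\ell\operatorname{Tr}U^X(\ell\beta,0).$$

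## IV. Convergence of the Cluster Expansion

Define $\|f\|_*=\inf\{s>0:\mathbb Ee^{|f|/s}\le2\}$. This norm is equivalent to $\sup_{\alpha\ge2}\|f\|_\alpha/\alpha$, where $\|\cdot\|_\alpha$ is the $L^\alpha(\mathbb P)$ norm.

A *local family* $\Psi=(\Psi_X)$ is indexed by connected sets of cells, with $\Psi_X$ depending only on the noise in $X$. We also write $\Psi$ for its sum, and set

$$|||\Psi|||=\sup_u\sum_{X\ni u}e^{m_0|X|}\|\Psi_X\|_*,$$

where $m_0$ is a sufficiently large absolute constant.

**Lemma 3.** If $|||\Psi|||\le1$, then $\ln\mathbb Ee^\Psi$ is analytic in $\Psi$ and bounded by the number of cells.

Suppose further that $|||\Psi|||\le1/2$. Let $O$ and $O'$ be local families whose sets all contain $u$ and $u'$, respectively. For $\langle\cdot\rangle_\Psi=\mathbb E[\,\cdot\,e^\Psi]/\mathbb Ee^\Psi$, the mean and covariance obey

$$|\langle O\rangle_\Psi|\le4|||O|||,\qquad |\langle O;O'\rangle_\Psi|\le16\,|||O|||\,|||O'|||\,e^{-d(u,u')}. \tag{S14}$$

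*Proof.* Expand $\prod_X[1+(e^{\Psi_X}-1)]$ and merge overlapping sets. Independence gives a gas of disjoint connected polymers $Y$ with activities $\mathsf a(Y)$. For $k\ge1$ we have $|e^x-1|\le k^{-1}(e^{k|x|}-1)$. Hence

$$|\mathsf a(Y)|\le e^{-m_0|Y|}\,\mathbb E\exp\sum_{X\subset Y}e^{m_0|X|}|\Psi_X|.$$

Finner's inequality [11] states that nonnegative functions $f_X$ of the independent variables in $X$ satisfy $\mathbb E\prod f_X^{s_X}\le\prod(\mathbb Ef_X)^{s_X}$, provided $s_X\ge0$ and $\sum_{X\ni u}s_X\le1$ for each $u$. Take $f_X=e^{|\Psi_X|/\|\Psi_X\|_*}$ and $s_X=e^{m_0|X|}\|\Psi_X\|_*$. Then

$$|\mathsf a(Y)|\le(2e^{-m_0})^{|Y|}.$$

At most $(8e)^k$ connected sets of size $k$ contain a given cell. For large $m_0$, therefore, $\sum_{Y\ni u}|\mathsf a(Y)|e^{2|Y|}\le1$. Under this condition, the Kotecký–Preiss theorem [12] expresses the logarithm as a sum of cluster weights $\varphi(\mathcal K)$ satisfying

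$$\sum_{\mathcal K\ni u}|\varphi(\mathcal K)|\,e^{|\mathcal K|}\le1,$$

where $|\mathcal K|$ is the total size of the cluster. This proves the first assertion.

Now replace $\Psi$ by $\Psi+sO+s'O'$. Only clusters containing $u$ depend on $s$, and only those containing $u'$ depend on $s'$. Cauchy's estimate gives (S14). ∎

**Lemma 4.** At zero twist and for $\nu$ in a small complex disc, $Z=e^{\mathcal B}\,\mathbb Ee^\Psi$. Both $\mathcal B$ and $\Psi$ are analytic in $\nu$, and

$$|\mathcal B|\le C_gL^2,\qquad |||\Psi|||\le C(\sqrt\lambda+\Lambda^{-1})=o(1).$$

*Proof.* Each $F_X$ depends only on the cells within distance 5 of $X$, a set of size at most $121|X|$. We assign it to that set. Below, $\varepsilon_X$ denotes a bound $Ce^{-m'|X|}$ in which $m'$ can be made as large as required by choosing $m$. It absorbs powers of $|X|$, the enlargement of $X$, and the count of connected sets.

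*Step 1: derivatives of the loop sum.* Let $F_X'$ and $F_X''$ be the holomorphic gradient and Hessian, evaluated at $\tilde\xi$. The gradient is

$$F_X'(j,\tau,x')=i\sqrt{gc_j}\int dx\,w(x'-x)\sum_{\ell\ge1}\operatorname{tr}\sigma_jU^X(\tau+\ell\beta,\tau;x,x). \tag{S15}$$

By (S9), $|F_X'|\le\varepsilon_X\sqrt{g\beta}\,T\ln T\le\varepsilon_X\lambda^{-1/2}$.

A second derivative cuts the loop into two arcs with visited sets $X_1\cup X_2=X$. There are at most $3^{|X|}$ such pairs. Put $\bar\Gamma_\tau=\sum_{\ell\ge0}\Gamma_{\tau+\ell\beta}$. Before convolution with $w$ at the two cuts, the Hessian kernel at time separation $\tau\in(0,\beta)$ is bounded by $g\varepsilon_X\bar\Gamma_\tau\bar\Gamma_{\beta-\tau}$.

Let $\mathcal L(x)=1+\ln_+[1/(x^2+\beta)]$. Then $\bar\Gamma_\tau\le p_{2\tau}+CT\mathcal L$. Since one of $\tau$ and $\beta-\tau$ is at least $\beta/2$,

$$\bar\Gamma_\tau\bar\Gamma_{\beta-\tau}\le CT^2\mathcal L^2+CT\ln T\,\big(p_{2\tau}+p_{2(\beta-\tau)}\big). \tag{S16}$$

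The function $\mathcal L^2$ is locally bounded in $L^2$, uniformly in $g$. After convolution, the second term has $L^2$ norm at most $CT\ln T/a\le CT^2$. Integrating over the two times gives

$$\|F_X''\|_{\rm HS}\le\varepsilon_X\,g\beta T^2=\varepsilon_X\lambda. \tag{S17}$$

*Step 2: the nonlinear part.* We use Pisier's inequality [13] for Hilbert-valued functions of a standard Gaussian vector:

$$\|f-\mathbb Ef\|_\alpha\le C\sqrt\alpha\,\big\|\,\|\nabla f\|_{\rm HS}\big\|_\alpha,\qquad\alpha\ge2. \tag{S18}$$

Let $\mathbb 1_u$ be the indicator of $\{D_u>0\}$. Lemma 2(a) gives $|\nabla y_u|\le C\mathbb 1_u/\Lambda$ almost everywhere, and

$$\lambda^{-1/2}\|\mathbb 1_u\|_\alpha\le\frac{C\sqrt\alpha}\Lambda,\qquad \lambda^{-1}\|\mathbb 1_u\|_\alpha\le\frac{C\alpha}{\Lambda^2}. \tag{S19}$$

By the chain rule, the full gradient of $F_X$ in $\xi$ differs from $F_X'$ by at most $\varepsilon_X\sqrt\alpha/\Lambda^2$ in $L^\alpha$. Equations (S17) and (S18) give $\|F_X'-\mathbb EF_X'\|_\alpha\le\varepsilon_X\lambda\sqrt\alpha$. Applying (S18) once more,

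$$\|F_X-\mathbb EF_X-\xi\cdot\mathbb EF_X'\|_*\le\varepsilon_X(\lambda+\Lambda^{-2}). \tag{S20}$$

*Step 3: the linear part.* On a closed Brownian bridge of duration $t\le1$, an increment over time $r$ has density at most $Ct/[r(t-r)]$. By (S5), the bridge average of $I$ is at most $Ct[gv(0)+\lambda\ln T]\le Ct$.

Also, $e^{-th}(x,x)=[1+O(t)]/4\pi t$ by Fourier transformation. Equations (S3) and (S6), together with boundedness of $D$, now give

$$\mathbb EU(\tau+t,\tau;x,x)=\frac{1+O(\sqrt t)}{4\pi t}.$$

Using (S12) for longer loops,

$$\sum_{\ell\ge1}\mathbb EU(\tau+\ell\beta,\tau;x,x)=\frac{T\ln T}{4\pi}\,\sigma_0+O(T). \tag{S21}$$

The leading term, inserted into (S15) and summed over $X$, is exactly $i\bar y\sum_ue_u$. It cancels the term $-i\bar y\sum_u\zeta_u$ in (S13). The remaining linear term has norm $O(\sqrt{g\beta}\,T)=O(\sqrt\lambda)$ per cell.

*Step 4: the contour terms.* The nonconstant terms still left in the exponent are $-iy_u\zeta_u+\bar yy_u+y_u^2/2$. They are bounded by $C\mathbb 1_u(|\zeta_u|\lambda^{-1/2}+\lambda^{-1})$. By (S19) and Hölder's inequality, their $*$-norm is $O(1/\Lambda)$.

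The matrix $J$ has range 4 and entries $O(1/\Lambda)$. Thus $\operatorname{tr}\ln(1+iJ)$ is a convergent sum over closed walks. A walk of $k$ steps has weight at most $(C/\Lambda)^k$ and depends on a connected set of at most $81k$ cells. These terms form a local family of norm $O(1/\Lambda)$.

The remaining constant is $\mathcal B=\sum_X\mathbb EF_X+\sum_u\bar y^2/2$. It is $O_g(L^2)$ because $|F_X|\le T\varepsilon_X$. ∎

## V. Pressure, Stiffness, and Correlations

**Analyticity.** Lemmas 3 and 4 prove the first assertion of (i). The bounds are uniform in the mesh, so Vitali's theorem preserves them when the mesh is removed.

**Stiffness.** A closed path feels the twist only if it winds around the torus. Hence $F_X(\mathbf q)-F_X(0)$ vanishes unless $|X|\ge L/b$. For large $m$, Lemma 2 shows that these differences form a family of norm at most $C_ge^{-2L/b}$, throughout a fixed complex neighborhood of $\mathbf q=0$. Lemma 3 and the Schwarz lemma give

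$$|\ln Z(\mathbf q)-\ln Z(0)|\le C_gL^2e^{-2L/b}.$$

Cauchy's estimate in $\mathbf q$ proves (ii).

**Correlations.** At fixed auxiliary field, Wick's rule applies with propagator $G=\sum_{\ell\ge1}U(\ell\beta,0)$. Physical correlations are the $\langle\cdot\rangle_\Psi$ averages of the resulting contractions. The derivation of (S13) is unchanged by these insertions.

Let $f$ and $f'$ be bounded by one and supported in cells $u$ and $u'$. They are spinors in $O_1$ and scalars otherwise. Define

$$O_1=\beta\langle f,Gf'\rangle,\qquad O_2=\beta^2\operatorname{Tr}(f\sigma_3Gf'\sigma_3G),\qquad A_j(f)=\beta\operatorname{Tr}(f\sigma_jG).$$

The smeared one-body and pair correlations are $T\langle O_1\rangle_\Psi$ and $2T^2\langle O_1^2\rangle_\Psi$. The spin correlation is $T^2\langle O_2+A_3(f)A_3(f')\rangle_\Psi$.

Decompose each observable by its visited set. The terms of $O_1$ and $O_2$ vanish unless $X$ contains both $u$ and $u'$. They are bounded by $\varepsilon_X$, because

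$$\|U^X(t,0)\|_{\rm HS}\le\varepsilon_X\big(t^{-1/2}1_{t\le1}+e^{-\delta t}\big).$$

Let $O_i^0$ be obtained by replacing $\beta G$ by $\mathcal G=\int_0^\infty\mathcal S(t)\,dt$. The argument for (S9) also applies to $\mathcal S$.

For fixed $X$, the damping $D$ vanishes on $X$ with probability tending to one. Lemma 1 and (S8) then give $O_{i,X}-O_{i,X}^0\to0$ in probability, uniformly in $f$ and $f'$. For bounded variables, this implies convergence in $\|\cdot\|_*$. Dominated convergence in $X$ and (S14) yield

$$|\langle O_i\rangle_\Psi-O_i^0|\le o(1)\,e^{-d(u,u')},\qquad |O_i^0|+|\langle O_1^2\rangle_\Psi|\le Ce^{-d(u,u')}. \tag{S22}$$

By (S16) and the chain rule, the gradient of $A_{j,X}$ has norm at most $\varepsilon_X\sqrt\lambda$. Equation (S18) gives

$$|||A_j-\mathbb EA_j|||\le C\sqrt\lambda.$$

Time reversal implies that the physical mean of $A_3$ is zero. Therefore (S14) bounds the direct spin term by $C\lambda e^{-d(u,u')}$. Together with (S22), this proves (iii). For $j=0$, Eqs. (S14) and (S21) give $n=T\ln T/2\pi+O(T)$, completing (i).

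These bounds pass to every infinite-volume limit. Take $f$ and $f'$ to be plane waves restricted to cells, and sum over $u'$. This proves (3) uniformly for complex $\mathbf k$ with $|\operatorname{Im}\mathbf k|\le1/(4b_0)$. Cauchy's estimate gives convergence of all derivatives, proving (iv).

## VI. The Low-Temperature Boundary

Let $\nu_c=(1+\eta/2)\theta$ and $\nu_1<\nu_c<\nu$. The Gibbs state at $\nu_1$ has density $n_1$, with $gn_1\to\theta$ by (i). As a trial state at $\nu$, displace it by a coherent plane wave $\phi$ of density $n_0$ at a band minimum. On the torus this is possible up to a kinetic energy that vanishes as $L\to\infty$.

The displacement preserves entropy. Terms with unequal numbers of $\psi$ and $\psi^\dagger$ have zero mean. Translation and time-reversal symmetry give a one-body density matrix with $\gamma(x,x)=n_1\sigma_0/2$. Positivity then gives $\|\gamma(x,y)\|\le n_1/2$.

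Per unit area, the direct interaction between $\phi$ and the original gas is $gc_0n_0n_1$. The exchange interaction is at most $gcn_0n_1/2$. The self-interaction of $\phi$ is $g(1+\eta)n_0^2/4$.

Apply the Gibbs variational principle and optimize over $n_0$. Up to an error vanishing as $L\to\infty$, the pressure obeys

$$P(\nu)\ge P(\nu_1)+(\nu-\nu_1)n_1+\frac{[\nu-(1+\eta/2)gn_1]_+^2}{g(1+\eta)}.$$

Convexity gives $n(\nu)\ge[P(\nu)-P(\nu_1)]/(\nu-\nu_1)$. Taking $L\to\infty$, then $g\to0$, and finally $\nu_1\uparrow\nu_c$ proves (v). This completes the proof of the theorem. ∎

## VII. Momentum Ring, Spin Domains, and Lifshitz Line

**Momentum ring.** With $Y=k^2+E$,

$$\frac2{N_0}=Y-4\kappa^2+\frac{4\kappa^2E}Y.$$

The minimum lies at $Y=2\kappa\sqrt E$. This exceeds $E$ exactly when $\Delta<3\kappa^2$, which gives (5).

**Spin domains.** Partial fractions give

$$\mathcal G=\frac{(\boldsymbol\sigma\cdot\mathbf p-z)^{-1}-(\boldsymbol\sigma\cdot\mathbf p-\bar z)^{-1}}{2i\sqrt\Delta}.$$

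We have $(\boldsymbol\sigma\cdot\mathbf p-z)^{-1}=(\boldsymbol\sigma\cdot\mathbf p+z)/(p^2-z^2)$, and the kernel of $(p^2-z^2)^{-1}$ is $\frac i4H_0^{(1)}(zr)$. Hence

$$\mathcal G(\mathbf r)=\frac{a_0+i\boldsymbol\sigma\cdot\hat{\mathbf r}\,a_1}{4\sqrt\Delta}.$$

Taking the trace gives the first equality in (4). The second follows from $H_j^{(1)}(x)=\sqrt{2/\pi x}\,e^{i(x-j\pi/2-\pi/4)}[1+O(1/x)]$.

**Lifshitz line.** Write $\mathcal G(\mathbf p)=A+B\,\boldsymbol\sigma\cdot\hat{\mathbf p}$, where $A\pm B=[(p\mp\kappa)^2+\Delta]^{-1}$. Set $y=p^2$ and $\mathcal D=y^2+2Ey\cos\chi+E^2$. Integration by parts gives

$$\nabla^2S_0(0)=-\frac1\pi\int_0^\infty\Big(A'^2-B'^2-\frac{B^2}{p^2}\Big)p\,dp=-\frac2\pi\int_0^\infty\frac{y-2\kappa^2}{\mathcal D^2}\,dy.$$

Use $y-2\kappa^2=(y+E\cos\chi)-E$ and

$$\int_0^\infty\frac{y+E\cos\chi}{\mathcal D^2}\,dy=\frac1{2E^2},\qquad \int_0^\infty\frac{dy}{\mathcal D^2}=\frac{\chi-\sin\chi\cos\chi}{2E^3\sin^3\chi}.$$

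This proves (6).

The derivative of the ratio in (6) has the sign of

$$\sin^3\chi-3\cos\chi\int_0^\chi\sin^2t\,dt=3\int_0^\chi\sin^2t\,(\cos t-\cos\chi)\,dt>0.$$

The ratio thus increases from $2/3$ to infinity on $(0,\pi)$. It equals one at a unique point $\chi_L\approx1.12$, giving $\Delta_L=\kappa^2\cot^2(\chi_L/2)\approx2.5\kappa^2$.

## References

[1] M. Teubner and R. Strey, J. Chem. Phys. **87**, 3195 (1987).

[2] E. C. McGarrigle, K. T. Delaney, L. Balents, and G. H. Fredrickson, Phys. Rev. Lett. **131**, 173403 (2023).

[3] "Exploring Exotic Microphases in Simulated Spin-Orbit Coupled Boson Systems," APS March Meeting 2024, abstract F62.5.

[4] C.-M. Jian and H. Zhai, Phys. Rev. B **84**, 060508(R) (2011); T. Ozawa and G. Baym, Phys. Rev. Lett. **110**, 085304 (2013); R. Liao et al., arXiv:1401.0575; E. Kawasaki and M. Holzmann, arXiv:1701.05002.

[5] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

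[6] J. Fröhlich, A. Knowles, B. Schlein, and V. Sohinger, J. Amer. Math. Soc. **35**, 955 (2022); arXiv:2201.07632.

[7] H. Liang, arXiv:2609.26518.

[8] S. R. S. Varadhan, appendix to K. Symanzik, in *Local Quantum Theory*, edited by R. Jost (Academic Press, 1969).

[9] A. Alexandru, G. Başar, P. F. Bedaque, and N. C. Warrington, Rev. Mod. Phys. **94**, 015006 (2022).

[10] C. Borell, Invent. Math. **30**, 207 (1975).

[11] H. Finner, Ann. Probab. **20**, 1893 (1992).

[12] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[13] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986), p. 167.
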